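\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Global 3D strong solutions without contact for a deformable solid swimming in a bounded viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

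\begin{abstract}
We consider a solid with a prescribed deformation, immersed in a Navier--Stokes fluid in a bounded domain of $\R^3$. Court's global existence theorem for this system assumes a priori that the solid never meets the wall. We remove this assumption for smooth convex solids that are more curved than the wall. If the initial velocity is small and the stroke is slow, then the strong solution is global and no contact occurs. The stroke may have large amplitude and go on forever, and the smallness threshold does not depend on the distance to the wall. The curvature threshold is optimal in a ball. For solids of arbitrary shape we obtain an unconditional result when the deformation velocity is summable in time, with $H^2$ in place of $H^3$ regularity. Finally, we show that under Court's hypotheses alone a global solution may not exist, and that a global solution without contact may have infinite total dissipation.
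\end{abstract}

\tableofcontents

\section{Introduction}
We study a solid which swims, by changing its shape, in a viscous incompressible fluid filling the rest of a smooth bounded domain $\cO\subset\R^3$. The question is whether the motion continues for all time as a strong solution. Two things may prevent it: a loss of regularity of the flow, and a collision with the wall $\p\cO$.

\subsection{Presentation of the model}
We use the model of \cite{SMSTT,Court}. The reference body $\cS$ is a smooth bounded domain with connected boundary, constant density $\rho_\cS>0$ and mass $m$. Its motion is
\[
X_\cS(y,t)=h(t)+\mathbf R(t)X^*(y,t),\qquad y\in\cS .
\]
The deformation $X^*$ is given. The center of mass $h$ and the rotation $\mathbf R$, whose angular velocity is $\omega$, are unknown. We put
\[
S(t)=X_\cS(\cS,t),\qquad F(t)=\cO\setminus\overline{S(t)},\qquad \eta(t)=\dist(S(t),\p\cO).
\]
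The Eulerian velocity of the solid is
\[
U=h'+\omega\wedge(x-h)+w,\qquad w=(\mathbf R\,\p_tX^*)\circ X_\cS^{-1}.
\]
Let $Du=\frac12(\nabla u+\nabla u^T)$ and $\sigma=\sigma(u,p)=2\nu Du-p\,\I$ with $\nu>0$, and let $n$ be the unit normal pointing out of the fluid. The system is
\begin{align}
&\p_tu+(u\cdot\nabla)u=\dv\sigma,\qquad \dv u=0\qquad\text{in }F(t),\label{sys1}\\
&u=0\ \text{ on }\p\cO,\qquad u=U\ \text{ on }\p S(t),\label{sys2}\\
&mh''=-\int_{\p S(t)}\sigma n,\qquad (I\omega)'=-\int_{\p S(t)}(x-h)\wedge\sigma n,\label{sys3}
\end{align}
where $I=\rho_\cS\int_\cS\big(|X^*|^2\I-\mathbf RX^*\otimes\mathbf RX^*\big)\dd y$. We always make the usual hypotheses:
\begin{description}
\item[H1] $X^*(\cdot,t)$ is an \emph{embedding}, by which we mean an orientation-preserving $C^1$-diffeomorphism of $\overline\cS$ onto its image.
\item[H2] The volume of $X^*(\cS,t)$ is constant.
\item[H3] $\int_\cS X^*\dd y=0$.
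\item[H4] $\int_\cS X^*\wedge\p_tX^*\dd y=0$.
\end{description}
The initial position satisfies $\overline{S(0)}\subset\cO$. The initial velocity $u_0\in H^1(F(0))$ is divergence free and satisfies \eqref{sys2} at $t=0$. We write
\[
N_0=\|u_0\|_{H^1(F(0))}+|h'(0)|+|\omega(0)|,\qquad \eta_*=3\operatorname{diam}\cO .
\]

\subsection{Main results and contributions}
Court's main theorem \cite[Theorem 1]{Court} concerns small $N_0$ and a velocity $\p_tX^*$ that is small in $L^2(0,\infty;H^3)\cap H^1(0,\infty;H^1)$. It states that, \emph{provided $\eta(t)>0$ for all $t$}, there is a global strong solution with
\begin{equation}\label{bounds}
\sup_{t\ge0}\|u\|_{H^1(F(t))}^2+\int_0^\infty\!\big(\|u\|_{H^2(F(t))}^2+\|\p_tu\|_{L^2(F(t))}^2+\|p\|_{H^1(F(t))}^2\big)\dd t
+\|(h',\omega)\|^2_{H^1(0,\infty)}<\infty .
\end{equation}
The proviso bears on the unknown, and the hypothesis on $X^*$ excludes periodic strokes. Our main result has neither restriction.

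\begin{theorem}\label{th1}
Assume that every point of $\p\cO$ lies on the boundary of an open ball of radius $R_0$ contained in $\cO$. Let $\cK\subset C^4(\overline\cS)$ be a compact set of embeddings whose images are convex, with all principal curvatures greater than $1/R_0$. There are $\eps_0,C>0$ with the following property. If $X^*(\cdot,t)\in\cK$ for all $t\geq 0$ and
\[
\eps:=N_0+\sup_{t\ge0}\|\p_tX^*(t)\|_{C^3}+\sup_{t\ge0}\|\p_t^2X^*\|_{L^2(t,t+1;C^2)}\le\eps_0,
\]
then \eqref{sys1}--\eqref{sys3} has a unique strong solution on $[0,\infty)$, and the solid never touches the wall. For all $t\ge0$,
\begin{gather}
\|u(t)\|^2_{H^1(F(t))}+|h'(t)|^2+|\omega(t)|^2+\int_t^{t+1}\!\big(\|\p_tu\|_{L^2}^2+|h''|^2+|\omega'|^2\big)\le C\eps^2,\label{unif}\\
\log\frac{\eta_*}{\eta(t)}\le e^{C\eps(1+t)}\log\frac{\eta_*}{\eta(0)}.\label{dist}
\end{gather}
The constants do not depend on the initial position, and in particular not on $\eta(0)$.
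\end{theorem}

For example, any smooth periodic stroke through such shapes is allowed, whatever its amplitude, once it is performed slowly enough. For solids of arbitrary shape and limited regularity, the absence of contact follows from summability in time. Put
\[
g_k=\|\p_tX^*\|_{L^2(k,k+1;H^2(\cS))\cap H^1(k,k+1;H^1(\cS))},\qquad k=0,1,2,\dots
\]

\begin{theorem}\label{th2}
Let $\overline\cS\subset\cO$, and let $\cK\subset W^{2,4}(\cS)$ be a compact set of embeddings. Assume that $X_\cS(\cdot,0)=\Id$ and that $X^*(\cdot,t)\in\cK$ for all $t$. If $N_0+\sum_kg_k$ is small enough, then \eqref{sys1}--\eqref{sys3} has a unique global strong solution. It satisfies \eqref{bounds} and $\eta(t)\ge\eta(0)/2$ for all $t$.
\end{theorem}

If $X^*(\cdot,0)=\Id$ and $g_k$ is defined with $H^3$, as in \cite{Court}, the assumption involving $\cK$ is automatic. Indeed $X^*$ then stays in a small ball of $H^3$, and such a ball is compact in $W^{2,4}$.

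The third result shows that some hypotheses of this kind are needed.

\begin{theorem}\label{th3}
Let $\eps>0$ and $l\in\mathbb N$. In each case below there is a smooth deformation satisfying {\bf H1}--{\bf H4}, equal to $\Id$ near $t=0$, with $\|\p_tX^*\|_{H^1(0,\infty;C^l)}\le\eps$, for which the motion starting from rest at $X_\cS(\cdot,0)=\Id$ behaves as described.
\begin{itemize}
\item[(i)] Let $\overline\cS\subset\cO$ be arbitrary, with center of mass at $0$, and let $s>1$. Then $\sum_kg_k^s\le\eps$, and there is no global strong solution.
\item[(ii)] Let $\cO$ be a ball of radius $R_0$ and let $\kappa<1/R_0$. For a suitable ball $\cS$, the shapes stay in a compact family of ellipsoids with principal curvatures greater than $\kappa$, and there is no global strong solution. Neither $\cS$ nor the family depends on $\eps$.
\item[(iii)] Let $\cS$ and $\cO$ be the balls with center $0$ and radii $1/2$ and $1$. Then the strong solution is global and $\eta(t)>0$ for all $t$, but $\int_0^\infty\|\nabla u\|^2_{L^2(F(t))}\dd t=\infty$.
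\end{itemize}
\end{theorem}

By (i), the proviso in \cite{Court} cannot simply be deleted, and the $\ell^1$ condition in Theorem \ref{th2} cannot be replaced by an $\ell^s$ condition with $s>1$. By (ii), the number $1/R_0$ in Theorem \ref{th1} cannot be lowered. By (iii), the condition $\eta(t)>0$ does not imply \eqref{bounds}, so the statement recalled above needs an additional hypothesis. Correspondingly, the smallness condition that closes the proof in \cite[Section 6]{Court} depends on the length of the time interval and on a lower bound for $\eta$.

Let us describe the related works. Global strong solutions up to contact were obtained in dimension 2 in \cite{SMSTT}, and weak solutions in dimension 3 in \cite{NTT}. For a rigid body, small data results away from the wall are in \cite{Tak,MT}. Deformations that stabilize the system are constructed in \cite{Court2}. Galdi, Muha and Rado\v sevi\'c \cite{GMR} construct time-periodic motions for strokes of small amplitude, for a non-rotating body in the absence of walls. The absence of collision is known for a rigid disk or ball above a flat wall \cite{Hil,HT}, and for a model of two swimmers in a Stokes fluid \cite{BGP}. Stationary flows in a thin gap are analysed in \cite{HK,LLZ}, among others. The closest result in spirit is that of Grandmont and Hillairet \cite{GH}, who prove global strong solvability without contact for a two-dimensional fluid under a viscoelastic beam.

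We borrow several ideas. Test fields that are polynomial across the gap come from lubrication theory, as used in \cite{Hil,HT,HK}. Bounding the velocity of the solid by the dissipation in the gap goes back to Starovoitov \cite{Star}. A test field built from the slope of the gap, and the use of a Lie derivative to keep a multiplier divergence free, appear in \cite{GH}. Our local theory follows the scheme of \cite{Tak,Court}.

The difficulty in Theorem \ref{th1} is that a swimmer which never stops may come arbitrarily close to the wall. The constant in the $H^2$ estimate for the Stokes system then blows up, and so the usual small data argument fails. We replace that estimate by five inequalities which are uniform in $\eta$ (Proposition \ref{key}). They rest on two facts. First, at a single point of near contact, a rigid motion can cancel the part of the deformation velocity that would cause unbounded dissipation. Second, the gap mostly changes by sliding along the wall, and a Rellich identity controls the effect of sliding.

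\paragraph{What is not proved.}
The general statement, Theorem \ref{global}, applies to any shape as long as the solid approaches the wall at only one point at a time, and in a nondegenerate way. We have no uniform estimate near multiple or degenerate contacts. Hence we do not obtain Theorem \ref{th1} for general nonconvex swimmers, nor when a curvature equals $1/R_0$. We do not claim that the $C^4$ regularity or the rate \eqref{dist} is optimal.

\subsection{Plan}
Section \ref{s2} fixes the functional setting. Sections \ref{s3}--\ref{s5} give a local theory that can be restarted at any time. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s6}, and Theorem \ref{th3} in Section \ref{s7}. Appendix A contains the estimates in the thin gap, which are the main step. Appendix B justifies an energy identity.

\section{Definitions, notation and basic properties}\label{s2}
We write $(\nabla u)_{ij}=\p_ju_i$. A norm without index is the $L^2$ norm on the fluid domain, or on the part of it where the function is defined. We abbreviate $L^2(t_0,t_0+T;H^1)$ to $L^2H^1$, and similarly for other spaces.

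\subsection{Functional setting for the unknowns}
A \emph{strong solution} on $[0,T]$ satisfies $\overline{S(t)}\subset\cO$ for all $t\in[0,T]$, has the regularity \eqref{bounds} with $(0,T)$ in place of $(0,\infty)$, takes the initial data, and solves \eqref{sys1}--\eqref{sys3} almost everywhere. A strong solution on $[0,T)$ is one on every compact subinterval. Pressures have zero mean unless another normalization is specified.

\subsection{Functional setting for the deformation}
We always assume that
\begin{equation}\label{reg}
X^*\in C([0,\infty);W^{2,4}(\cS)),\qquad \p_tX^*\in L^2_{\rm loc}([0,\infty);H^2(\cS))\cap H^1_{\rm loc}([0,\infty);H^1(\cS)).
\end{equation}
This holds in Theorems \ref{th1} and \ref{th2}, the continuity being a consequence of the compactness of $\cK$.

A \emph{placement} is an embedding $\Xi:\overline\cS\to\overline\cO$ of class $W^{2,4}$. We associate with it $S=\Xi(\cS)$, $F=\cO\setminus\overline S$ and $\eta=\dist(S,\p\cO)$. The placement is \emph{free} if $\eta>0$. In that case $F$ is connected, because $\p\cS$ is. The placement has a \emph{simple contact} if there are $x_0\in\overline S\cap\p\cO$ and $c>0$ such that
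\begin{equation}\label{simple}
\dist(x,\p\cO)\ge c|x-x_0|^2\qquad\text{for all }x\in\overline S.
\end{equation}
We treat two frameworks together. Each consists of a set $\cP$ of placements and three spaces of vector fields on the solid.
\begin{itemize}
\item[(I)] $\cP$ is compact in $W^{2,4}$, its elements are free, and $(\cY_0,\cY_1,\cY_2)=(H^1,H^2,H^1)$.
\item[(II)] $\cP$ is compact in $C^4$, each of its elements is free or has a simple contact, and $(\cY_0,\cY_1,\cY_2)=(C^3,C^3,C^2)$.
\end{itemize}
In both cases $\cY_1\subset\cY_0\subset\cY_2$, and composition with $\Xi$ or $\Xi^{-1}$ is bounded on these spaces, uniformly for $\Xi\in\cP$.

\subsection{Basic estimates}
In dimension 3, $W^{1,4}$ is an algebra of continuous functions, and multiplication by its elements is bounded on $H^1$. Traces of $H^1$ functions belong to $L^4$.

Let $F$ be the fluid domain of a free placement. If $f\in L^2(F)$, $\mathbb G\in H^1(F)$, $Z\in H^2(F)$ and $\int_F\mathbb G=\int_{\p F}Z\cdot n$, then the weak solution of $\dv\sigma(z,\pi)=f$, $\dv z=\mathbb G$, $z|_{\p F}=Z$ satisfies
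\begin{equation}\label{stokes}
\|z\|_{H^2}+\|\pi\|_{H^1}\le C\big(\|f\|+\|\mathbb G\|_{H^1}+\|Z\|_{H^2}\big).
\end{equation}
For $\mathbb G=0$ this is the Stokes estimate of \cite[Section 3]{Breit}, since $\p F$ is locally a graph of class $W^{7/4,4}\subset C^1$. The general case follows by subtracting the gradient of the Newtonian potential of an extension of $\mathbb G$. The constant is uniform in a $W^{2,4}$-neighborhood of the placement. Indeed, nearby domains are images of $F$ under maps close to $\Id$ in $W^{2,4}$, and after pulling back, the error terms are absorbed by the left side.

We also use the classical local version (see \cite[Sections IV.4--IV.5]{Galdi}). Let $\Omega_\rho$ be either the ball $B_\rho(0)$, or its part above a graph through $0$ with small $C^2$ norm. In the second case assume $z=0$ on the graph. Then
\begin{equation}\label{local}
\|\nabla^2z\|_{L^2(\Omega_1)}+\|\nabla\pi\|_{L^2(\Omega_1)}\le C\big\|\,|\dv\sigma(z,\pi)|+|\nabla\dv z|+|\nabla z|\,\big\|_{L^2(\Omega_2)} .
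\end{equation}
It follows from the global estimate by a cut-off, the pressure minus its mean being bounded by Ne\v cas' inequality.

Finally, let $u\in H^1(F)$ vanish on $\p\cO$ and equal $U_R+w$ on $\p S$, where $U_R$ is a rigid velocity field. Extend $u$ by $U_R+w$ and apply the Korn and Poincar\'e inequalities in $H^1_0(\cO)$. For placements in $\cP$, the solid contains a ball of fixed radius, so we obtain
\begin{equation}\label{korn}
\|u\|_{H^1(F)}+\|u\|_{L^6(F)}+\|U_R\|_{C^1(\overline\cO)}\le C\big(\|Du\|+\|w\|_{H^1(S)}\big),
\end{equation}
with $C$ independent of $\eta$.

\section{The change of variables and the change of unknowns}\label{s3}
Fix a time $t_0$ at which the placement is free, and write $S_0=S(t_0)$, $F_0=F(t_0)$, $h_0=h(t_0)$. A function $\xi=(h',\omega)\in H^1(t_0,t_0+T;\R^6)$ determines $h$, $\mathbf R$ and $\Phi(t)=X_\cS(t)\circ X_\cS(t_0)^{-1}$. Let $\mathcal E$ be Stein's extension operator for $S_0$, followed by multiplication by a function of $C_c^\infty(\cO)$ equal to $1$ on $S_0$. Put $\xi_R(y)=h'+\omega\wedge(y-h_0)$ and
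\[
X=\Id+\mathcal E(\Phi-\Id),\qquad
\mathbb W=\mathcal E(\p_t\Phi-\xi_R)=\mathcal E\big(\omega\wedge(\Phi-h-y+h_0)+w\circ\Phi\big).
\]
For small $T$, the map $X(t)$ is close to $\Id$ in $W^{2,4}$. It is therefore a diffeomorphism of $\overline\cO$, and it maps $F_0$ onto $F(t)$. Both $\p_tX$ and $\mathbb W$ belong to $L^2H^2\cap H^1H^1$.

The new unknowns are $v=u\circ X$, $z=v-\mathbb W$, and $q=p\circ X$ modulo constants. Since $\p_tX\in L^2L^\infty$, the regularity of a strong solution is equivalent to
\[
(z,q,\xi)\in\mathbb X_T:=\big(L^2H^2\cap H^1L^2\cap CH^1\big)\times L^2(H^1/\R)\times\big(H^1\cap L^\infty\big).
\]
Let $A=(\nabla X)^{-1}$, $\mathsf C=(\det\nabla X)A$ and $\mathbb J=\operatorname{diag}(m\I,I)$. Let $\sigma_A=\nu(\nabla vA+(\nabla vA)^T)-q\I$ and $(\dv_A\sigma_A)_i=\sum_{j,k}A_{kj}\p_k(\sigma_A)_{ij}$. Define
\[
\mathcal T(z,q)=\int_{\p S_0}\big(\sigma(z,q)n,\ (y-h_0)\wedge\sigma(z,q)n\big),\qquad
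\mathcal T_A=\int_{\p S_0}\big(\sigma_A\mathsf C^Tn,\ (\Phi-h)\wedge\sigma_A\mathsf C^Tn\big).
\]
By the chain rule and the Piola identity, \eqref{sys1}--\eqref{sys3} becomes
\begin{equation}\label{lin}
\begin{gathered}
\p_tz-\dv\sigma(z,q)=\mathbb F,\qquad \dv z=\mathbb G\qquad\text{in }F_0,\\
z|_{\p\cO}=0,\qquad z|_{\p S_0}=\xi_R,\qquad \mathbb J(t_0)\xi'+\mathcal T(z,q)=\mathbb H,
\end{gathered}
\end{equation}
where
\begin{equation}\label{rhs}
\begin{aligned}
\mathbb F&=\dv_A\sigma_A-\dv\sigma(z,q)-\p_t\mathbb W-\nabla v\,A\,(v-\p_tX),\\
\mathbb G&=\dv(z-\mathsf Cv)=(\I-\mathsf C)^T:\nabla z-\mathsf C^T:\nabla\mathbb W,\\
\mathbb H&=(\mathbb J(t_0)-\mathbb J)\xi'-\mathbb J'\xi+\mathcal T(z,q)-\mathcal T_A .
\end{aligned}
\end{equation}
Whenever $z$ satisfies the boundary conditions in \eqref{lin}, we have $v=\p_t\Phi$ on $\p S_0$. Hence $\int_{F_0}\mathbb G=0$ by {\bf H2}.

\section{The nonhomogeneous linear system}\label{s4}
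\begin{proposition}\label{proplin}
Let $T\le1$, $\mathbb F\in L^2L^2$, $\mathbb H\in L^2$, and let $\mathbb G\in L^2H^1\cap H^1(H^1)'$ have zero mean. Let $z_0\in H^1(F_0)$ and $\xi_0\in\R^6$ satisfy the boundary conditions and $\dv z_0=\mathbb G(t_0)$. Then \eqref{lin} has a unique solution in $\mathbb X_T$ with these initial data. Its norm is at most
\[
C\big(\|z_0\|_{H^1}+|\xi_0|+\|\mathbb F\|_{L^2L^2}+\|\mathbb G\|_{L^2H^1}+\|\p_t\mathbb G\|_{L^2(H^1)'}+\|\mathbb H\|_{L^2}\big),
\]
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Let $z_1(t)\in H^1_0$ solve $-\Delta z_1+\nabla\pi_1=0$, $\dv z_1=\mathbb G(t)$. Then $\|z_1\|_{H^2}\le C\|\mathbb G\|_{H^1}$ and $\|z_1\|_{H^1}\le C\|\mathbb G\|$. Given $\psi\in L^2$, solve $-\Delta\phi+\nabla\pi=\psi$, $\dv\phi=0$ with $\phi\in H_0^1$. Then $\int z_1\cdot\psi=-\int\pi\mathbb G$, so \eqref{stokes} gives $\|z_1\|\le C\|\mathbb G\|_{(H^1)'}$. Moreover,
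\[
\sup_t\|\mathbb G\|^2\le\|\dv z_0\|^2+2\|\mathbb G\|_{L^2H^1}\|\p_t\mathbb G\|_{L^2(H^1)'} .
\]
Thus $z_1$ obeys the required bound, and by subtracting it we may assume $\mathbb G=0$.

Let $\mathcal V$ be the space of divergence-free fields in $H^1_0(\cO)$ that are rigid on $S_0$. Let $\mathcal H$ be its completion for the norm $(\|z\|^2+\mathbb J(t_0)\xi\cdot\xi)^{1/2}$. The form $2\nu\int_{F_0}Dz:D\phi$ is symmetric and coercive on $\mathcal V$, so it defines a positive self-adjoint operator in $\mathcal H$. The weak form of \eqref{lin} is the evolution equation for this operator, with forcing in $L^2\mathcal H$ and initial value in $\mathcal V$. By the spectral theorem it has a unique solution in $H^1\mathcal H\cap C\mathcal V$, with a bound independent of $T$. Test fields supported in $F_0$, together with \eqref{stokes}, give $z\in L^2H^2$ and $q\in L^2H^1$. General test fields then give the equation for $\xi$.
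\end{proof}

\section{Local existence of strong solutions}\label{s5}
\subsection{Statement}
\begin{theorem}\label{thloc}
Assume \eqref{reg}. Then \eqref{sys1}--\eqref{sys3} has a unique strong solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|u\|_{H^1(F(t))}+|h'|+|\omega|+1/\eta$ is unbounded on $[0,T_*)$.
\end{theorem}

\subsection{Proof}
Consider the elements of the closed ball of radius $\varrho$ in $\mathbb X_T$ that satisfy the initial and boundary conditions. Call a function of $(z,q,\xi)$ \emph{small} if its supremum and its Lipschitz constant on this set tend to $0$ as $T\to0$, for fixed $\varrho$.

The difference of two admissible functions $\xi$ vanishes at $t_0$, so its $L^\infty$ norm is at most $\sqrt T$ times its $H^1$ norm. By \eqref{reg} and the absolute continuity of the integral, the following quantities are small:
\begin{gather*}
X-\Id\ \text{ in }L^\infty W^{2,4};\qquad A-\I,\ \mathsf C-\I\ \text{ in }L^\infty W^{1,4};\qquad \mathbb J-\mathbb J(t_0)\ \text{ in }H^1\cap L^\infty;\\
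\p_tX,\ \mathbb W\ \text{ in }L^2H^2;\qquad \p_t\mathsf C,\ \p_t\mathbb W\ \text{ in }L^2H^1 .
\end{gather*}
For $\p_t\mathbb W$, note that $\omega'$ is multiplied by the small factor $\Phi-h-y+h_0$. Also, $\mathbb W$ is bounded and Lipschitz in $L^\infty H^1$.

It follows that $\mathbb G$ is small in $L^2H^1$ and $\mathbb H$ is small in $L^2$. To see that $\mathbb F$ is small in $L^2L^2$, use in addition
\begin{align*}
\|\,|\nabla v|\,|\p_tX|\,\|_{L^2L^2}&\le C\|v\|_{L^\infty H^1}\|\p_tX\|_{L^2H^2},\\
\|\,|\nabla v|\,|\tilde v|\,\|_{L^2L^2}&\le CT^{1/4}\|\tilde v\|_{L^\infty H^1}\|v\|_{L^\infty H^1}^{1/2}\|v\|_{L^2H^2}^{1/2}.
\end{align*}
It remains to treat $\p_t\mathbb G$. With $\zeta=z-\mathsf Cv$ and $\psi\in H^1(F_0)$ we have
\[
\int_{F_0}\mathbb G\psi=-\int_{F_0}\zeta\cdot\nabla\psi+\int_{\p S_0}\psi\,\zeta\cdot n,\qquad
\p_t\zeta=(\I-\mathsf C)\p_tz-\mathsf C\,\p_t\mathbb W-(\p_t\mathsf C)v .
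\]
The last expression is small in $L^2L^2(F_0)$. Since $z=\xi_R$ on $\p S_0$, the same formula shows that the time derivative of the trace of $\zeta$ is small in $L^2L^2(\p S_0)$. So $\p_t\mathbb G$ is small in $L^2(H^1)'$.

By Proposition \ref{proplin}, solving \eqref{lin} with the right sides \eqref{rhs} defines a contraction of our set, for $\varrho$ large and then $T$ small. This gives existence. Any two solutions lie in such a set for some $\varrho$, so they agree for a short time. As $t_0$ is arbitrary, uniqueness follows.

Suppose that $T_*<\infty$ and that the quantity in the statement is bounded. Then $X_\cS(t)$ converges in $W^{2,4}$ to a free placement as $t\to T_*$. All the constants and rates of convergence above are then uniform for $t_0$ near $T_*$. So the existence time $T$ is bounded below, which contradicts maximality. \qed

\section{Global existence of strong solutions}\label{s6}
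\subsection{Statement}
In either framework put
\[
g(t)=\|\p_tX^*\|_{\cY_1}+\|\p_t^2X^*\|_{\cY_2},\qquad
\eps=N_0+\sup_{t\ge0}\|\p_tX^*\|_{\cY_0}+\sup_{t\ge0}\|g\|_{L^2(t,t+1)} .
\]

\begin{theorem}\label{global}
In framework {\rm(I)} or {\rm(II)} there are $\eps_0,\lambda,C>0$, depending only on $\cP,\cS,\cO,\nu,\rho_\cS$, with the following property. Assume that $\eps\le\eps_0$, that $0<T\le T_*$, and that $X_\cS(t)\in\cP$ for $0\le t<T$. Then either $T=\infty$ or $T<T_*$. Moreover, there is a function $M\geq 0$ such that, on $[0,T)$,
\begin{gather}
\|Du(t)\|^2+\int_0^te^{-\lambda(t-\tau)}M^2\dd\tau\le C\Big(e^{-\lambda t}N_0^2+\int_0^te^{-\lambda(t-\tau)}g^2\dd\tau\Big),\label{decay}\\
\|u\|_{H^1}+\|\p_tu\|+|h'|+|h''|+|\omega|+|\omega'|+\Big|\ddt\log\log\frac{\eta_*}{\eta}\Big|\le CM\quad\text{a.e.}\label{control}
\end{gather}
In framework {\rm(I)} we also have $\|u\|_{H^2}+\|p\|_{H^1}+|\eta'|\le CM$.
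\end{theorem}

\subsection{Preliminary results}
For a vector field $V$ on $\p S$ define
\[
B(V)=\int_{\p S}\Big(\nu|Du|^2\,V\cdot n-\sigma n\cdot(V\cdot\nabla)u\Big).
\]
The following identity is proved in Appendix B.

\begin{lemma}\label{identity}
For a strong solution, $\|Du\|^2$ is locally absolutely continuous. With $b=\p_t^2X_\cS\circ X_\cS^{-1}$, we have for almost every $t$, and for any normalization of the pressure,
\[
\nu\ddt\|Du\|^2=-\int_{F(t)}\dv\sigma\cdot\p_tu+\int_{\p S(t)}\sigma n\cdot b+B(U).
\]
\end{lemma}

The next proposition estimates the right side. Time plays no role in it.

\begin{proposition}\label{key}
In framework {\rm(I)} or {\rm(II)}, consider a free placement in $\cP$. Let $U=U_R+w$, with $U_R$ rigid and $w\in\cY_1(S)$. Let $(u,p)\in H^2(F)\times H^1(F)$ satisfy $\dv u=0$, $u|_{\p\cO}=0$ and $u|_{\p S}=U$. Put $f=\dv\sigma$ and
\[
\cA=\|f\|+\Big|\int_{\p S}\sigma n\Big|+\Big|\int_{\p S}x\wedge\sigma n\Big|,\qquad N=\|Du\|+\|w\|_{\cY_0},\qquad M=\cA+N+\|w\|_{\cY_1}.
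\]
After adding a suitable constant to $p$, the following hold with $C$ independent of the placement:
\begin{itemize}
\item[(a)] $\big|\int_{\p S}\sigma n\cdot W\big|\le CM\|W\|_{\cY_2}$ for all $W\in\cY_2(S)$;
\item[(b)] $M\le C(\cA+\|w\|_{\cY_1})$;
\item[(c)] $|U\cdot n|\le CM\eta\log(\eta_*/\eta)$ at every point of $\p S$ at distance $\eta$ from $\p\cO$;
\item[(d)] $\|(u\cdot\nabla)u\|\le CNM$;
\item[(e)] $|B(U)|\le CNM^2$.
\end{itemize}
\end{proposition}

\begin{proof}
First, (b) follows from (a). Indeed, by \eqref{korn},
\[
2\nu\|Du\|^2=-\int_Ff\cdot u+\int_{\p S}\sigma n\cdot(U_R+w)\le C\cA N+CM\|w\|_{\cY_2},
\]
and so $M^2\le CM(\cA+\|w\|_{\cY_1})$.

By compactness, it suffices to prove the other estimates in a neighborhood of each $\Xi_0\in\cP$. If $\Xi_0$ is free, then $\eta$ is bounded below there, and \eqref{stokes}, \eqref{korn} give
\begin{equation}\label{H2}
\|u\|_{H^2}+\|p\|_{H^1}+\|U\|_{L^\infty}\le CM .
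\end{equation}
This implies (a), (c) and (d). It also implies (e), because
\[
|B(U)|\le C\|U\|_{L^2(\p S)}\big(\|\nabla u\|_{L^4(\p S)}+\|p\|_{L^4(\p S)}\big)^2 .
\]
The case where $\Xi_0$ has a simple contact is treated in Appendix A.
\end{proof}

\subsection{Rest of the proof}
\begin{proof}[Proof of Theorem \ref{global}]
We apply Proposition \ref{key} at almost every time $t<T$. This defines $\cA(t)$, $N(t)$ and $M(t)$, and $f=\p_tu+(u\cdot\nabla)u$. By {\bf H3}, the tensor $I$ is determined by the placement, so $I$ and $I^{-1}$ are bounded. By \eqref{korn}, $|h'|+|\omega|+|I'|\le CN$. By \eqref{sys3}, $\cA$ is comparable to $\|f\|+|h''|+|(I\omega)'|$.

We estimate the terms in Lemma \ref{identity}. By (d),
\[
-\int_F f\cdot\p_tu\le-\|f\|^2+CNM^2 .
\]
Next, $b=h''+\omega'\wedge(x-h)+b_1$, where
\[
b_1=\omega\wedge(\omega\wedge(x-h))+2\omega\wedge w+(\mathbf R\,\p_t^2X^*)\circ X_\cS^{-1},\qquad\|b_1\|_{\cY_2}\le C(N^2+g).
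\]
Using \eqref{sys3}, (a) and $\omega'=I^{-1}((I\omega)'-I'\omega)$, we get
\[
\int_{\p S}\sigma n\cdot b\le-m|h''|^2-I^{-1}(I\omega)'\cdot(I\omega)'+CM(N^2+g).
\]
With (e) and $N\le M$, this gives $\nu\ddt\|Du\|^2+c\cA^2\le C(NM^2+Mg)$. By (b), $M\le C(\cA+g)$. Hence there are $c_1,C_1>0$ such that
\[
\ddt\|Du\|^2+3c_1M^2\le C_1(NM^2+g^2).
\]
As long as $N\le c_1/C_1$, we deduce
\[
\ddt\|Du\|^2+c_1\|Du\|^2+c_1M^2\le C_1g^2 .
\]
This gives \eqref{decay} with $\lambda=c_1$, and the right side of \eqref{decay} is at most $C\eps^2$. Now $N\le\|Du\|+C\eps$, and $\|Du\|$ is continuous. So, if $\eps_0$ is small, a continuity argument shows that $N\le C\eps\le c_1/C_1$ on all of $[0,T)$.

The function $\eta$ is locally absolutely continuous, because $\p_tX_\cS\in L^2_{\rm loc}L^\infty$. Let $t$ be a time at which $\eta$ and $X_\cS$, as a map into $C(\overline\cS)$, are differentiable. Let $x_1=X_\cS(y_1,t)$ and $x_0\in\p\cO$ realize the distance. Then $\eta(\tau)\le|X_\cS(y_1,\tau)-x_0|$ for all $\tau$, with equality at $\tau=t$. Hence $\eta'(t)=(U\cdot n)(x_1)$, and (c) bounds the last term in \eqref{control}. The other terms are bounded by \eqref{korn}, (d) and the definition of $M$. The additional assertion in framework (I) is \eqref{H2}.

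Finally, \eqref{decay} gives
\begin{equation}\label{intM}
\int_0^tM\le C\eps(1+t).
\end{equation}
If $T<\infty$, then $1/\eta$ and $N$ are therefore bounded on $[0,T)$, and Theorem \ref{thloc} gives $T<T_*$.
\end{proof}

Squaring and summing, or summing directly, the bounds that \eqref{decay} gives on unit intervals, we also obtain
\begin{equation}\label{sums}
\int_0^TM^2\le C\Big(N_0^2+\int_0^\infty g^2\Big),\qquad \int_0^TM\le C\Big(N_0+\sum_k\|g\|_{L^2(k,k+1)}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\cP$ be the set of all placements of the form $a+\mathbf R\Xi$ with $a\in\R^3$, $\mathbf R\in SO(3)$ and $\Xi\in\cK$. It is compact in $C^4$. We check that all its contacts are simple.

Take a contact point as the origin, and let $e$ be the common inner normal of $S$ and $\cO$ there. The principal curvatures of $\p S$ are at least $1/R_1$ for some $R_1<R_0$. By Blaschke's rolling theorem \cite[Section 3.2]{Sch}, $\overline S$ lies in the closed ball with center $R_1e$ and radius $R_1$. Thus $|x|^2\le2R_1\,x\cdot e$ on $\overline S$. The ball with center $R_0e$ and radius $R_0$ lies in $\cO$. So, for $x\in\overline S$,
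\[
\dist(x,\p\cO)\ge R_0-|x-R_0e|\ge\frac{2R_0\,x\cdot e-|x|^2}{2R_0}\ge\frac12\Big(\frac1{R_1}-\frac1{R_0}\Big)|x|^2 .
\]
This is \eqref{simple}, so we are in framework (II). The placement lies in $\cP$ for all $t<T_*$. Theorem \ref{global} with $T=T_*$ therefore gives $T_*=\infty$. Estimates \eqref{unif} and \eqref{dist} follow from \eqref{korn}, \eqref{decay}, \eqref{control} and \eqref{intM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We use framework (I), with the set of placements $a+\mathbf R\Xi$, $\Xi\in\cK$, at distance at least $\eta(0)/2$ from the wall. We have $\eps\le C(N_0+\sup_kg_k)$. Let $[0,T)$ be the largest subinterval of $[0,T_*)$ on which $\eta>\eta(0)/2$. By $|\eta'|\le CM$ and \eqref{sums}, we have $\eta\ge\frac34\eta(0)$ there if the data are small. This excludes $T<T_*$, so $T=\infty$. The bound \eqref{bounds} follows from Theorem \ref{global} and \eqref{sums}.
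\end{proof}

\begin{remark}
In Theorem \ref{th1}, suppose that $\sum_k\|g\|_{L^2(k,k+1)}$ is finite, though not necessarily small. Then \eqref{control} and \eqref{sums} give $\inf\eta>0$. So \eqref{H2} holds uniformly in time, and \eqref{bounds} follows.
\end{remark}

\section{Counterexamples: proof of Theorem \ref{th3}}\label{s7}
Choose axes in which $\int_\cS y\otimes y\dd y$ is diagonal. We take
\[
X^*(y,t)=e^{\alpha(t)\Theta}y,\qquad\Theta=\operatorname{diag}(-1,-1,2).
\]
Hypotheses {\bf H1}--{\bf H3} are clear, and {\bf H4} holds because $\int_\cS y_iy_j=0$ for $i\ne j$.

\emph{Proof of (i).} Choose $\bar\alpha$ such that $e^{\bar\alpha\Theta}\cS$ has larger diameter than $\cO$. Let $\alpha_0$ be smooth and nondecreasing, equal to $0$ near $0$ and to $\bar\alpha$ on $[1,\infty)$. Put $\alpha(t)=\alpha_0(\mu t)$. As $\mu\to0$,
\[
\|\p_tX^*\|_{H^1(0,\infty;C^l)}=O(\mu^{1/2}),\qquad \sum_kg_k^s=O(\mu^{s-1}).
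\]
At time $1/\mu$ the solid does not fit in $\cO$, so $T_*\le1/\mu$.

\emph{Proof of (ii).} Use the same construction with $\bar\alpha>0$ small and $\cS$ a ball of radius $R_0e^{-\bar\alpha}$. The final ellipsoid has a semi-axis of length $R_0e^{\bar\alpha}>R_0$. As $\bar\alpha\to0$, the principal curvatures of all the shapes tend uniformly to $1/R_0>\kappa$.

\emph{Proof of (iii).} The data are invariant under the half-turns about the three axes. By uniqueness, $h=0$ and $\omega=0$ as long as the solution exists. Hence $U=\alpha'\Theta x$, and $\eta=1-\frac12e^{2\alpha}$ for $0\le\alpha<\alpha_*:=\frac12\log2$.

We first bound the dissipation from below for small $\eta$. Near the lower pole, over the disk $|x'|\le\sqrt\eta$, the fluid lies between two graphs at distance $O(\eta)$. We use the flux relations \eqref{flux} of Appendix A. On this disk, $\varphi_U$ has one sign and $|\varphi_U|\ge|\alpha'|$. Testing $\dv Q=-\varphi_U$ with a bump function of radius $\sqrt\eta$ gives $\eta|\alpha'|\le C\eta^{3/2}\|\nabla u\|$. We can therefore choose $0=a_0<a_1<a_2<\dots<\alpha_*$ such that
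\begin{equation}\label{lower}
\|\nabla u\|^2\ge4^k|\alpha'|^2\qquad\text{whenever }a_k\le\alpha<\alpha_*,\quad k\ge1 .
\end{equation}
Let $\eps_k$ be the threshold of Theorem \ref{global} in framework (I) for $\cP_k=\{e^{\alpha\Theta}:0\le\alpha\le a_{k+1}\}$.

We construct $\alpha$ in stages $k=1,2,\dots$. In stage $k$ it moves from $a_{k-1}$ to $a_k$, then makes a number of round trips between $a_k$ and $a_{k+1}$, and then rests at $a_k$. Each move follows a fixed smooth profile, constant near its ends, slowed down by a factor $\mu_k$. A move contributes a multiple of $\mu_k$ to $\int|\alpha'|^2$ and a multiple of $\mu_k^3$ to $\int|\alpha''|^2$. For every small $\mu_k$ we can thus choose the number of round trips so that
\[
\int_{\text{round trips}}|\alpha'|^2\ge2^{-k}\eps^2,\qquad\int_{\text{stage }k}\big(|\alpha'|^2+|\alpha''|^2\big)\le2^{2-k}\eps^2 .
\]
We take $\mu_k$ so small that the deformation contributes less than $\eps_k/2$ to the smallness parameter of Theorem \ref{global}.

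Suppose that $\|u\|_{H^1}\le\eps_k/2$ at the start of stage $k$, which is true for $k=1$. Apply Theorem \ref{global} from that time on. The solution exists throughout the stage, however long the final rest is, and $\|u\|_{H^1}$ decays to $0$ during the rest. We let the rest last at least one unit of time, and until $\|u\|_{H^1}\le\eps_{k+1}/2$.

By induction the solution is global, with $\eta(t)>0$ for all $t$. We have $\|\p_tX^*\|_{H^1(0,\infty;C^l)}\le C\eps$, which suffices as $\eps$ is arbitrary. By \eqref{lower}, $\int_0^\infty\|\nabla u\|^2\ge\sum_k2^k\eps^2=\infty$. \qed

\section{Appendix A: The Stokes system in a thin gap}
We prove (a), (c), (d) and (e) of Proposition \ref{key} for free placements in a small $C^4$-neighborhood of a placement $\Xi_0$ with a simple contact. Constants may depend on $\Xi_0$, but not on $\eta$. By \eqref{korn},
\[
\|u\|_{H^1}+\|u\|_{L^6}+\|U\|_{C^3}\le CN\le CM .
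\]

\subsection{Geometry and preliminary results}
By \eqref{simple} and the implicit function theorem, $\p S$ has a unique point closest to the wall. Choose orthonormal coordinates $x=(x',x_3)$ in which this point is $\eta e_3$ and its projection on the wall is $0$. In this appendix a prime denotes the first two components.

There is $r>0$, depending only on $\Xi_0$, such that near the origin the wall and $\p S$ are graphs $x_3=\gamma_0(x')$ and $x_3=\gamma_1(x')$ over $|x'|\le4r$. These functions are bounded in $C^4$. With $d=\gamma_1-\gamma_0$ they satisfy
\[
\gamma_0(0)=0,\qquad d(0)=\eta,\qquad\nabla\gamma_0(0)=\nabla\gamma_1(0)=0,\qquad\nabla^2d\ge c\,\I .
\]
Put $G_\rho=\{|x'|<\rho,\ \gamma_0<x_3<\gamma_1\}\subset F$, $G=G_{4r}$ and $F^o=F\setminus\overline{G_r}$. We shrink the neighborhood so that $\eta$ is small compared with $r^4$. The sets $F^o$ are then connected Lipschitz domains, uniformly bi-Lipschitz equivalent to each other. On $G$ define
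\[
\delta=\eta+|x'|^2,\qquad s=\frac{x_3-\gamma_0}{d}\in(0,1),
\]
and let $\delta=\eta+16r^2$ on $F\setminus G$. In $G$, the functions $d$ and $\delta$ are comparable, and for $i+k\le4$,
\begin{equation}\label{symbol}
|\nabla^k\gamma_0|+|\nabla^kd|\le C\delta^{1-k/2},\qquad|\nabla'^k\p_3^is|\le C\delta^{-k/2-i}.
\end{equation}
Let $L=\log(1/\eta)$. For integrals over a disk $|x'|<\rho$ with $r\le\rho\le4r$, and for fixed $a>0$,
\begin{equation}\label{ints}
\int\frac{\mathrm dx'}{\delta}\simeq\int\frac{|x'|^2}{\delta^2}\dd x'\simeq L,\qquad\int\frac{\mathrm dx'}{\delta^{1+a}}\simeq\eta^{-a},\qquad\int\frac{\mathrm dx'}{\delta^{1-a}}\simeq1 .
\end{equation}
If $v$ vanishes on the wall, then on each vertical segment of $G$,
\begin{equation}\label{poinc}
\int|v|^2\dd x_3\le C\delta^2\int|\p_3v|^2\dd x_3 .
\end{equation}
We fix a smooth radial function $\chi(x')$ with values in $[0,1]$, equal to $1$ for $|x'|\le2r$ and to $0$ for $|x'|\ge3r$. Functions on $G$ that vanish for $|x'|\ge3r$ are extended to $F$ by zero.

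On $\p S$ put $\mathsf K=\nabla U-(\dv U)\,n\otimes n$. The matrix $\nabla u-\mathsf K$ vanishes on tangent vectors and has zero trace. Hence there is a field $\theta$ on $\p S$ such that
\begin{equation}\label{jet}
\nabla u=\mathsf K+\theta\otimes n,\qquad\theta\cdot n=0,\qquad\|\mathsf K\|_{C^2(\p S)}\le CN .
\end{equation}

\begin{lemma}\label{lemloc}
Let $0\le a\le1/2$ and $J_a=\int_F\delta^{-a}|\nabla u|^2$. With $C$ independent of $a$,
\[
\int_F\delta^{2-a}\big(|\nabla^2u|^2+|\nabla p|^2\big)\le C(J_a+M^2),\qquad
\int_{\p S}\delta^{1-a}|\nabla u|^2\le CJ_a^{1/2}(J_a+M^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
A point $x$ on one of the surfaces $\p S$, $\p\cO$ is at distance at least $c\delta(x)$ from the other. We can thus cover $\overline F$ by balls $B_\rho$, with $\rho$ comparable to $\delta$ on $F\cap B_{2\rho}$, such that the doubled balls have bounded overlap. We can also arrange that each doubled ball either lies in $F$, or is centered on $\p F$ and meets it in a single, almost flat graph. Apply \eqref{local}, after rescaling, to $u$. For balls centered on $\p S$, apply it to $u$ minus a $C^2$ extension of $U$. This gives
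\[
\int_{F\cap B_\rho}\rho^2\big(|\nabla^2u|^2+|\nabla p|^2\big)\le C\int_{F\cap B_{2\rho}}\big(|f|^2+|\nabla u|^2+N^2\big),
\]
with an additional factor $\rho^2$ available in front of $|f|^2$. Multiply by $\rho^{-a}$ and sum, using $\rho^{2-a}\le C$ and $\int_F\delta^{-a}\le C$. This proves the first inequality. For the second, sum in the same way the trace inequalities
\[
\int_{\p S\cap B_\rho}\rho|\nabla u|^2\le C\int_{F\cap B_{2\rho}}\big(|\nabla u|^2+\rho|\nabla u||\nabla^2u|\big)
\]
and use the Cauchy--Schwarz inequality.
\end{proof}

We normalize the pressure by $\int_{F^o}p=0$. Lemma \ref{lemloc} with $a=0$ gives
\begin{equation}\label{outer}
\|u\|_{H^2(F^o)}+\|p\|_{H^1(F^o)}\le CM,\qquad\int_{\p S}\delta|\nabla u|^2\le CNM .
\end{equation}

On the upper graph we regard a field $W$ as a function of $x'$, and we put
\[
\varphi_W=W_3-W'\cdot\nabla\gamma_1=(1+|\nabla\gamma_1|^2)^{1/2}\,W\cdot n,\qquad \ell_W=\varphi_W(0),\qquad j_W=|W'(0)|+|\nabla\varphi_W(0)| .
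\]

\begin{lemma}\label{lift}
Let $k\in\{2,3\}$, $W\in C^k(\p S)$ and $\Lambda=|\ell_W|\delta^{1/2}+j_W\delta+\|W\|_{C^k}\delta^{3/2}$. There is a divergence-free field $E\in C^{k-1}(\overline G)$, equal to $0$ on the lower graph and to $W$ on the upper graph, with $|\nabla E|\le C\Lambda\delta^{-2}$. If $k=3$, then also
\[
\delta^{1/2}|\nabla'\nabla E|+\delta|\p_3\nabla E|\le C\Lambda\delta^{-2}.
\]
Moreover, for $0<a\le1/2$,
\begin{align}
\int_G\Lambda^2\delta^{-4}&\le C\big(\ell_W^2/\eta+Lj_W^2+\|W\|_{C^k}^2\big),\label{E0}\\
\int_G\Lambda^2\delta^{-4-a}&\le C_a\big(\eta^{-a}(\ell_W^2/\eta+j_W^2)+\|W\|_{C^k}^2\big).\label{Ea}
\end{align}
\end{lemma}

\begin{proof}
For a planar field $q(x')$ put
\begin{equation}\label{Psi}
\Psi=(3s^2-2s^3)\,q+(s^3-s^2)\,d\,W',\qquad E=(\p_3\Psi,\,-\dv'\Psi).
\end{equation}
Then $\dv E=0$, and $E=0$ on the lower graph. On the upper graph, $E'=W'$ and $\Psi=q$. Differentiating the last identity along the graph gives $\varphi_E=-\dv q$.

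We take $q(x')=-x'\int_0^1\tau\varphi_W(\tau x')\dd\tau$. Then $\dv q=-\varphi_W$, so $E=W$ on the upper graph. Taylor's formula gives $|\nabla^mq|+|\nabla^m(dW')|\le C\Lambda\delta^{-m/2}$ for $m\le k$. With \eqref{symbol} we obtain
\[
|\nabla'^m\p_3^i\Psi|\le C\Lambda\delta^{-m/2-i},\qquad m+i\le k .
\]
This gives the pointwise bounds. The integral bounds follow from \eqref{ints}, since the gap has height comparable to $\delta$.
\end{proof}

\subsection{The traction: proof of (a)}
We prove (a) for all $W\in C^2(\p S)$. Let $W_R=W(0)+\Omega\wedge(x-\eta e_3)$, where the horizontal vector $\Omega$ is chosen so that $\nabla(W_R)_3(0)=\nabla W_3(0)$. As $W_R$ is rigid, its contribution is at most $C\cA\|W\|_{C^2}$. Replacing $W$ by $W-W_R$, we may assume $\ell_W=j_W=0$.

Then the field of Lemma \ref{lift} satisfies $\|E\|_{H^1(G)}\le C\|W\|_{C^2}$, and
\[
\int_{\p S}\sigma n\cdot\chi W=\int_G\big(\chi f\cdot E+2\nu Du:\nabla(\chi E)-p\,\nabla\chi\cdot E\big).
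\]
Since $\nabla\chi$ is supported in $\overline{F^o}$, this is at most $CM\|W\|_{C^2}$ in absolute value. The contribution of $(1-\chi)W$ is bounded by \eqref{outer} and the trace theorem on $F^o$. \qed

\subsection{The velocity of approach: proof of (c)}
From now on $\ell=\ell_U$, $j=j_U$ and $\beta=\nabla\varphi_U(0)$. Note that $\ell$ is the value of $U\cdot n$ at the closest point. Let $\mathbf k=-\nabla^2d(0)^{-1}\beta$. Then $|\ell|+|\mathbf k|\le CN$ and
\begin{equation}\label{taylor}
\varphi_U=\ell+\beta\cdot x'+O(N|x'|^2)=\ell-\mathbf k\cdot\nabla d+O(N|x'|^2).
\end{equation}
The flux $Q(x')=\int_{\gamma_0}^{\gamma_1}u'\dd x_3$ satisfies
\begin{equation}\label{flux}
\dv Q=-\varphi_U,\qquad\frac{|Q|^2}{d^3}+\frac{|U'|^2}{d}\le2\int_{\gamma_0}^{\gamma_1}|\p_3u|^2\dd x_3 .
\end{equation}
Estimate (c) is contained in the following lemma.

\begin{lemma}\label{lemell}
We have $Lj^2\le CN^2$ and $|\ell|\le C\eta(M+LN)$.
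\end{lemma}

\begin{proof}
Since $U'=U'(0)+O(N|x'|)$, \eqref{flux} and \eqref{ints} give $L|U'(0)|^2\le CN^2$. Next, test $\dv Q=-\varphi_U$ with $\psi=\chi\,\beta\cdot x'/\delta^2$. This function is odd, so $\ell$ does not contribute. By \eqref{taylor},
\[
cL|\beta|^2-CN|\beta|\le\int\varphi_U\psi=\int Q\cdot\nabla\psi\le CN\Big(\int\delta^3|\nabla\psi|^2\Big)^{1/2}\le CN|\beta|\sqrt L .
\]
This proves the first inequality.

For the second, let $\phi$ be the field \eqref{Psi} with $q=\nabla d$ and $W'=0$. Thus $\phi'=6s(1-s)\nabla d/d$. On the upper graph $\phi=-(\Delta d)e_3$, which is bounded in $C^2$. By \eqref{symbol}, $|\phi|\le C\delta^{-1/2}$, and all entries of $\nabla\phi$ except $\p_3\phi'$ are $O(\delta^{-1})$. Hence $\|\phi\|\le C$, and those entries are $O(\sqrt L)$ in $L^2(G)$. Green's formula gives
\[
\nu\int_G\nabla u:\nabla(\chi\phi)=\int_{\p S}\sigma n\cdot\chi\phi-\nu\int_{\p S}\chi\,n\cdot(\nabla u\,\phi)-\int_G\chi f\cdot\phi+\int_Gp\,\nabla\chi\cdot\phi .
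\]
By \eqref{jet}, $n\cdot(\nabla u\,\phi)=n\cdot\mathsf K\phi$. So the right side is $O(M)$, by (a) and \eqref{outer}. Therefore
\begin{equation}\label{lub}
\int_G\chi\,\p_3u'\cdot\p_3\phi'=O(M+\sqrt L\,N).
\end{equation}
We now compute the left side. We have $\p_3\phi'=(6-12s)\nabla d/d^2$ and $\p_3^2\phi'=6\nabla(d^{-2})$, so
\[
\int_{\gamma_0}^{\gamma_1}\p_3u'\cdot\p_3\phi'\dd x_3=6\,U'\cdot\nabla(d^{-1})-6\,Q\cdot\nabla(d^{-2}).
\]
Multiply by $\chi$ and integrate by parts in $x'$. By \eqref{flux} and \eqref{ints}, the left side of \eqref{lub} equals $-6\int\chi\varphi_Ud^{-2}+O(LN)$. Insert the second expansion in \eqref{taylor}. Its remainder contributes $O(LN)$, and
\[
\int\chi\,d^{-2}\,\mathbf k\cdot\nabla d=\int d^{-1}\,\mathbf k\cdot\nabla\chi=O(N).
\]
Thus $\ell\int\chi d^{-2}=O(M+LN)$. Since $\int\chi d^{-2}\ge c/\eta$, the lemma follows.
\end{proof}

In the rest of this appendix, $E$ and $\Lambda$ are given by Lemma \ref{lift} with $W=U$ and $k=3$. We put $v=u-E$ in $G$. This field is divergence free and vanishes on both graphs. Lemma \ref{lemell} and $\eta L^3\le C$ give $\ell^2/\eta+j^2\le CM^2/L$. So \eqref{E0} and \eqref{Ea} yield
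\begin{equation}\label{Ebounds}
\int_G\big(\Lambda^2\delta^{-4}+|\nabla v|^2\big)\le CM^2,\qquad
K_a:=\int_G\delta^{-a}|\nabla E|^2\le C_a\eta^{-a}\frac{M^2}{L}.
\end{equation}

\subsection{The convective term: proof of (d)}
We first gain one derivative along the gap. For $i=1,2$ let
\[
Z=Z_i=\chi\,\delta^{1/2}\big(e_i+(\p_i\gamma_0+s\,\p_id)\,e_3\big).
\]
Then $Z\cdot\nabla s=0$, so $Z$ is tangent to both graphs. By \eqref{symbol},
\[
|Z'|\le\delta^{1/2},\qquad|Z\cdot e_3|\le C\delta,\qquad|\nabla Z|\le C,\qquad|\nabla^2Z|\le C/\delta .
\]
The operator $\mathcal L\psi=(Z\cdot\nabla)\psi-(\psi\cdot\nabla)Z+(\dv Z)\psi$ satisfies $\dv\mathcal L\psi=\dv(Z\dv\psi)$. If $\psi\in H^2(G)$ vanishes on the wall, then \eqref{poinc} gives
\begin{equation}\label{comm}
\|\mathcal L\psi\|+\|\nabla\mathcal L\psi-(Z\cdot\nabla)\nabla\psi\|\le C\|\nabla\psi\| .
\end{equation}
Let $\psi\in C_c^\infty(F)$ be divergence free. Then $\mathcal L\psi$ is divergence free and compactly supported. Integrating by parts and using \eqref{comm}, we get
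\begin{align*}
\int_F(Z\cdot\nabla)\nabla u:\nabla\psi&=-\int_F\nabla u:\nabla\mathcal L\psi+O(N\|\nabla\psi\|)\\
&=\frac1\nu\int_Ff\cdot\mathcal L\psi+O(N\|\nabla\psi\|)=O(M\|\nabla\psi\|).
\end{align*}
By density, the final bound holds for all divergence-free $\psi\in H_0^1(F)$. The field $\psi=\mathcal Lv$ is of this kind, because $Z$ is tangent to the graphs. By \eqref{comm}, Lemma \ref{lift} and \eqref{Ebounds}, it satisfies $\|\nabla\psi-(Z\cdot\nabla)\nabla u\|\le CM$. We conclude that
\begin{equation}\label{conormal}
\|(Z_i\cdot\nabla)\nabla u\|\le CM,\qquad i=1,2 .
\end{equation}

Now let $P(x')=\int_0^1|\nabla u|^2(x',\gamma_0+sd)\dd s$ on the disk $|x'|<2r$. There we have
\[
|u|^2\le d^2P,\qquad\delta^{1/2}\p_iP=2\int_0^1\nabla u:(Z_i\cdot\nabla)\nabla u\dd s .
\]
The embedding $W^{1,1}\subset L^2$ on the disk and \eqref{conormal} give
\[
\|(u\cdot\nabla)u\|_{L^2(G_{2r})}\le C\|\delta^{3/2}P\|_{L^2}\le C\int\big(\delta P+\delta^{3/2}|\nabla P|\big)\dd x'\le CNM .
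\]
On $F^o$ we use $\|u\|_{L^6}\|\nabla u\|_{L^3(F^o)}\le CNM$, which follows from \eqref{outer}. \qed

\subsection{The boundary term: proof of (e)}
The bound for $\ell$ in Lemma \ref{lemell} loses a factor $L$. The next lemma recovers it.

\begin{lemma}\label{lemweight}
We have $\displaystyle\eta\int_{\p S}|\nabla u|^2\le C\min(NM,\ M^2/L)$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{outer} and $\eta\le\delta$. For the second, let $0<a\le1/2$ and $\rho=\chi\delta^{-a}$. Testing $\nu\Delta u-\nabla p=f$ with $\rho v\in H_0^1(F)$ gives
\begin{equation}\label{wtest}
\nu\int_G\rho\,\nabla u:\nabla v=-\nu\int_G\nabla u:(v\otimes\nabla\rho)+\int_Gp\,v\cdot\nabla\rho-\int_G\rho f\cdot v .
\end{equation}
Until $a$ is fixed, the constants below do not depend on $a$. The left side is at least $\nu(J_a-\sqrt{J_aK_a})-CN^2$. By \eqref{poinc}, \eqref{outer} and \eqref{Ebounds}, the last term and the terms containing $\nabla\chi$ are $O(M^2)$. For the other terms we use
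\[
|\nabla\delta^{-a}|\le2a\,\delta^{-a-1/2},\qquad\int_G\delta^{-2-a}|v|^2\le C(J_a+K_a).
\]
The remaining viscous term is then at most $Ca(J_a+K_a)$.

To treat the pressure, consider the cylinders $\Sigma_\tau=G\cap\{|x'|=\tau\}$. The flux of $v$ through $\Sigma_\tau$ is zero, and $\chi\nabla\delta^{-a}$ is a constant multiple of the normal on $\Sigma_\tau$. We may therefore subtract from $p$ its mean $p_\tau$ on each $\Sigma_\tau$. Parametrize $\Sigma_\tau$ by the polar angle and $s$. The tangent vectors have length $O(\delta^{1/2})$, and the area element is comparable to the constant $\tau\delta$. Hence
\[
\int_{\Sigma_\tau}|p-p_\tau|^2\le C\delta\int_{\Sigma_\tau}|\nabla p|^2 .
\]
By Lemma \ref{lemloc}, the remaining pressure term is at most
\[
Ca\,\|\delta^{1-a/2}\nabla p\|\,\|\delta^{-1-a/2}v\|\le Ca(J_a+K_a+M^2).
\]
So \eqref{wtest} gives $J_a\le\sqrt{J_aK_a}+Ca(J_a+K_a)+CM^2$. We now fix $a$ with $Ca\le1/4$. Then
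\[
J_a+M^2\le C(K_a+M^2)\le C\eta^{-a}M^2/L .
\]
Since $\eta\le\eta^a\delta^{1-a}$, the trace bound of Lemma \ref{lemloc} completes the proof.
\end{proof}

We now separate the sliding of the gap. Let $V'(x')$ be a divergence-free planar field, equal to $\mathbf k$ for $|x'|\le2r$ and to $0$ for $|x'|\ge3r$. It is obtained by multiplying the stream function of $\mathbf k$ by $\chi$. On $G$ put
\[
V=(V',\,V'\cdot\nabla\gamma_0),
\]
and extend it by zero. This field is divergence free and tangent to the wall, and $\|V\|_{C^3}\le CN$. We have the Rellich identity
\[
\dv\big(\nu|Du|^2V-\sigma\,(V\cdot\nabla)u\big)=-f\cdot(V\cdot\nabla)u-\sigma:(\nabla u\,\nabla V).
\]
On the wall, $V\cdot n=0$ and $(V\cdot\nabla)u=0$. So the integral of the left side over $F$ is $B(V)$. Let $z=(u\cdot\nabla)V$. The matrix $\nabla u\nabla V-\nabla z$ has zero trace, so the pressure does not act on it. Integrating $\sigma:\nabla z$ by parts, we obtain
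\[
B(V)=\int_Ff\cdot\big(z-(V\cdot\nabla)u\big)-2\nu\int_FDu:(\nabla u\nabla V-\nabla z)-\int_{\p S}\sigma n\cdot(U\cdot\nabla)V .
\]
Applying (a) to the last term, we get $|B(V)|\le CMN^2$.

It remains to treat $Y=U-V$. For $|x'|\le2r$ we have $\varphi_V=-\mathbf k\cdot\nabla d$. So \eqref{taylor} gives $|Y\cdot n|\le|\ell|+CN\delta$ there, and this bound is trivial on the rest of $\p S$. By \eqref{jet}, $(Y\cdot\nabla)u=\mathsf KY+(Y\cdot n)\theta$ and $\sigma n\cdot\theta=2\nu(Du\,n)\cdot\theta$. Hence
\[
B(Y)=\nu\int_{\p S}\big(|Du|^2-2(Du\,n)\cdot\theta\big)\,Y\cdot n-\int_{\p S}\sigma n\cdot\mathsf KY .
\]
Using (a), \eqref{outer} and $|\theta|\le|\nabla u|+CN$, we find
\[
|B(Y)|\le CMN^2+C|\ell|\int_{\p S}|\nabla u|^2 .
\]
By Lemmas \ref{lemell} and \ref{lemweight}, the last term is at most
\[
C(M+LN)\min(NM,\ M^2/L)\le CNM^2 .
\]
Since $B(U)=B(V)+B(Y)$, this proves (e) and completes the proof of Proposition \ref{key}. \qed

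\section{Appendix B: Proof of Lemma \ref{identity}}
We work on a short time interval, with $X$ and $v=u\circ X$ as in Section \ref{s3}. The field $v-\p_tX$ vanishes on $\p F_0$. Mollify it in time and add $\p_tX$ back. This gives fields $v_k\in L^2H^2\cap H^1H^1$ that have the same trace as $v$ and converge to $v$ in $L^2H^2\cap H^1L^2\cap CH^1$.

Put $u_k=v_k\circ X^{-1}$. Then $\p_tu_k=(\p_tv_k-\nabla v_k\,A\,\p_tX)\circ X^{-1}$ converges to $\p_tu$ in $L^2L^2$. For almost every $t$ it belongs to $H^1(F(t))$, with trace $0$ on $\p\cO$ and $b-(U\cdot\nabla)u_k$ on $\p S(t)$. Since $\nabla v_k\in H^1L^2\cap L^2H^1$ and $\p_t\nabla X\in L^2H^1$, the Reynolds formula can be justified by differentiating on $F_0$. After an integration by parts it gives
\[
\nu\ddt\|Du_k\|^2=-\int_F\dv(2\nu Du_k)\cdot\p_tu_k+\int_{\p S}\Big(2\nu(Du_k\,n)\cdot\big(b-(U\cdot\nabla)u_k\big)+\nu|Du_k|^2\,U\cdot n\Big).
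\]
In the same way, for $\psi\in C^\infty(\overline\cO)$,
\[
\ddt\int_F\psi\dv u_k=-\int_F\nabla\psi\cdot\p_tu_k+\int_{\p S}\psi\,\big(b-(U\cdot\nabla)u_k+(\dv u_k)U\big)\cdot n .
\]
On $\p S$ we have $U\in L^\infty L^2$, $b\in L^2L^2$, and $\nabla u_k\to\nabla u$ in $L^2L^4$. So both right sides converge in $L^1$ in time, and both identities hold for $u$. The second one becomes
\[
\int_F\nabla\psi\cdot\p_tu=\int_{\p S}\psi\,\big(b-(U\cdot\nabla)u\big)\cdot n .
\]
Using a countable dense family of functions $\psi$, we see that for almost every $t$ this holds for all $\psi\in H^1(F(t))$. We take $\psi=p(t)$, with any normalization, and combine it with the first identity. This gives the lemma. \qed

\end{document}
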